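\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{assumptionA}{Assumption A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\HH}{\mathcal H}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Optimal hyperexponential approximation of L\'evy processes\\
with completely monotone jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hackmann and Kuznetsov showed that a L\'evy process with completely monotone
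jumps and exponential tails is the limit in distribution of hyperexponential
processes obtained by Pad\'e approximation. We remove the condition on the tails
and find the best possible rate of hyperexponential approximation. With $n$
exponentials, the worst-case Kolmogorov error over all processes with completely
monotone jumps, uniformly for times in $[1,T]$, is asymptotic to
$(1+e^{-1}\ln T)/(2n)$. For individual processes we prove upper bounds in total
variation and lower bounds in Kolmogorov distance. They match, with sharp
constants in the exponent, for the Variance Gamma, CGMY, Normal Inverse Gaussian
and stable processes. For a Variance Gamma process the optimal error is
root-exponentially small, while the Pad\'e approximations converge no faster
than a power of $n$.
\end{abstract}

\section{Introduction}

Whoever replaces a model by a more tractable one would like to know the price of
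the replacement. L\'evy processes with completely monotone jumps include the
Variance Gamma (VG), CGMY, Normal Inverse Gaussian (NIG) and stable processes.
Their usual replacement is a hyperexponential process, whose L\'evy density is a
sum of $n$ exponentials and whose Wiener--Hopf factors are rational. The cost of
every subsequent computation grows with $n$. How small can the error be made for
a given $n$?

Approximation schemes were proposed by Asmussen, Madan and Pistorius \cite{AMP},
by Jeannin and Pistorius \cite{JP}, and by Crosby, Le Saux and Mijatovi\'c
\cite{CLM}. Our starting point is the work of Hackmann and Kuznetsov \cite{HK}.
Assuming that the L\'evy density decays exponentially, they proved that the
$[n+1/n]$ Pad\'e approximant of the Laplace exponent $\psi$ is the exponent of a
hyperexponential process. This process matches $2n+1$ moments of the target, and
its exponent converges to $\psi$ exponentially fast on compact subsets of the
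domain of analyticity \cite[Theorems 1 and 2]{HK}. Convergence in distribution
follows, but a rate does not, because probabilities depend on $\psi$ at
arbitrarily high frequencies. We know of no later work that determines the best
attainable rate, even for a single one of the models named above.

Write $\CM$ for the class of all L\'evy processes with completely monotone jumps,
and $\HH_n$ for the hyperexponential processes with at most $n$ exponentials. Our
first result has no hypothesis on tails, moments or activity: for the Kolmogorov
distance $\dK$ and every $T\ge1$,
\begin{equation}\label{intro}
\sup_{X\in\CM}\ \inf_{Y\in\HH_n}\ \sup_{1\le t\le T}\dK(X_t,Y_t)
\sim\frac{1+e^{-1}\ln T}{2n},\qquad n\to\infty.
\end{equation}
The second result concerns a fixed process. It shows that the best error, in
either Kolmogorov or total variation distance, is $e^{-(1+o(1))L_n}$, with $L_n$
as follows.
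\begin{center}
\begin{tabular}{ll}
\hline
Process & $L_n$\\
\hline
CGMY of index $\alpha\in(0,2)$; NIG ($\alpha=1$) & $\pi^2\alpha n/(2\ln n)$\\
VG with variance rate $\nu$ & $\pi\sqrt{2n/\nu}$\\
$\alpha$-stable with jumps of both signs & $\pi\sqrt{\alpha n}$\\
\hline
\end{tabular}
\end{center}
The Pad\'e scheme can be far from these rates. For $\psi(z)=-\ln(1-z^2)$ its
Kolmogorov error at time one is at least a constant times $n^{-2}$ for even $n$,
whereas the optimum is $e^{-(\pi+o(1))\sqrt{2n}}$.

Here are the ideas behind the proofs. The jumps of $X$ are exponential random
variables with a random scale. If the scales are spread very thinly, then $X_t$
is essentially its largest jump, and on a logarithmic axis the distribution
function of $Y_t$ is a staircase with about $n$ steps. This explains the lower
bound in \eqref{intro}. For the upper bound we show that $o(n)$ nodes of Gaussian
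quadrature take care of all scales at which the jumps are not thinly spread. The
remaining scales are rounded to quantiles. Rounding disturbs the competition
between positive and negative jumps, and we have to choose it so that these
disturbances do not accumulate. For a fixed process we use rational Gaussian
quadrature on long geometric blocks, giving each block only the accuracy that the
law of $X_t$ can detect. A Blaschke product vanishing at the poles of a competing
exponent gives the lower bound.

Section~\ref{main} contains the two theorems and their proofs.
Section~\ref{examples} treats the standard models and makes the comparison with
Pad\'e approximation. In Section~\ref{remarks} we discuss related work, the
sources of our methods and the limits of the results. The classical facts we need
are stated in the Appendix.

\section{Main results}\label{main}

By Bernstein's theorem, $X\in\CM$ if and only if its L\'evy density has the form
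$\pi(x)=\int_{\{ux>0\}}e^{-ux}\mu(\dd u)$ for a positive measure $\mu$ on
$\R\setminus\{0\}$. We work with the \emph{rate measure}
$m(\dd u)=\mu(\dd u)/|u|$. Jumps of \emph{type} $u$ arrive at rate $m(\dd u)$,
and such a jump equals $E/u$, where $E$ is an independent standard exponential
variable. The only restriction is $\int(1+u^2)^{-1}m(\dd u)<\infty$. For
imaginary $z$ we have $\psi(z):=\ln\E[e^{zX_1}]=zh(z)$, where
\begin{equation}\label{h}
h(z)=a_0+\frac{\sigma^2z}{2}+\int\Big(\frac1{u-z}-\frac u{1+u^2}\Big)m(\dd u)
\end{equation}
is analytic off the real line; see \cite{Rogers,Kwasnicki}. The class $\HH_n$
consists of the processes whose rate measure is carried by at most $n$ points.
Their drift and Gaussian coefficient are arbitrary. For $r\ge0$ put
\[
\Phi(r):=-\re\psi(\ii r)=\frac{\sigma^2r^2}2+\int\frac{r^2}{u^2+r^2}\,m(\dd u),
\qquad M_\pm(r):=m(\{0<\pm u\le r\}),
\]
and $M:=M_++M_-$. The same objects for a process $Y$ carry the subscript $Y$.

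For random variables $U,V$ we write
\[
\dK(U,V)=\sup_x|\PP(U\le x)-\PP(V\le x)|,\qquad
\dTV(U,V)=\sup_{A}|\PP(U\in A)-\PP(V\in A)|,
\]
and $Q(U,x)=\sup_y\PP(y\le U\le y+x)$. The total variation norm of a measure
$\nu$ is $\|\nu\|$. Constants $C$ may change from line to line. We consider times
in $[1,T]$; any other compact subinterval of $(0,\infty)$ reduces to this case by
a linear change of time.

\begin{lemma}\label{basic}
Let $X\in\CM$ and $r>0$.
\begin{enumerate}
\item[(i)] $\Phi$ is continuous and nondecreasing, and $\Phi(r)/r^2$ is
nonincreasing. Moreover, $M(r)\le2\Phi(r)$ and
$\int_{|u|\ge r}u^{-2}m(\dd u)\le2\Phi(r)/r^2$.
\item[(ii)] $X_t=ct+B_t+Z_t$, where $c\in\R$, $B_t$ is the sum of the jumps of
types $|u|\le r$, and $Z$ is an independent centered process with
$\E Z_t^2\le4t\Phi(r)/r^2$.
\item[(iii)] $\im h(\ii r)=\Phi(r)/r$ and $|h'(\ii r)|\le\Phi(r)/r^2$. If
$|z-\ii r|\le r/2$, then $|h(z)-h(\ii r)|\le\Phi(r)/r$.
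\item[(iv)] $Q(X_t,x)\le C(xr+e^{-\Phi(r)})$ for $t\ge1$ and $x>0$, with $C$
absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from the formula for $\Phi$. So does (ii), since
$\E Z_1^2=\sigma^2+2\int_{|u|>r}u^{-2}m(\dd u)$. For (iii) use
\[
\frac{h(z)-h(\ii r)}{z-\ii r}=\frac{\sigma^2}2+\int\frac{m(\dd u)}{(u-z)(u-\ii r)}
\]
and $|u-z|\ge|u-\ii r|/2$. Item (iv) follows from \eqref{esseen1} and the
monotonicity of $\Phi$.
\end{proof}

Two further facts will be used repeatedly. A sum of jumps of types $|u|\le r$,
conditioned to contain at least one jump, has a density bounded by $r$. A sum of
jumps of types $|u|\ge r$, arriving at total rate $\lambda$ during time $t$, has
first absolute moment at most $\lambda t/r$.

\subsection{Approximating an arbitrary process with completely monotone jumps}

\begin{theorem}\label{thm1}
Fix $T\ge1$ and let $c_T=1+e^{-1}\ln T$.
\begin{enumerate}
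\item[(i)] As $n\to\infty$,
\[
\sup_{X\in\CM}\ \inf_{Y\in\HH_n}\ \sup_{1\le t\le T}\dK(X_t,Y_t)
=\frac{c_T}{2n}\Big(1+O\big(n^{-1/3}\ln n\big)\Big).
\]
\item[(ii)] For every $n$ we have
$\sup_{X\in\CM}\inf_{Y\in\HH_n}\dTV(X_1,Y_1)=1$.
\end{enumerate}
Both statements remain true if $X$ is restricted to the compound Poisson
subordinators in $\CM$ with $\pi(x)=O(e^{-x})$.
\end{theorem}

Thus the exponential tails assumed in \cite{HK} do not improve the worst case.
The constant $c_T$ arises from the decreasing function
\[
w(s):=\max_{1\le t\le T}te^{-ts},\qquad s\ge0.
\]
It equals $Te^{-Ts}$ on $[0,1/T]$, $1/(es)$ on $[1/T,1]$ and $e^{-s}$ on
$[1,\infty)$, so that $\int_0^\infty w(s)\,\dd s=c_T$.

For the upper bound we need to round a measure with the optimal Kolmogorov error
while nearly preserving one prescribed integral.

\begin{lemma}\label{round}
Let $\nu$ be a finite measure on $[p,p']$, and let $\phi$ be a continuous
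monotone function on $[p,p']$ with oscillation at most $\delta$. For $\eta>0$ and
an integer $N\ge1$ there is a measure $\tilde\nu$ on $[p,p']$ with the same mass,
carried by at most $\|\nu\|/\eta+2N$ points, such that the distribution functions
of $\nu$ and $\tilde\nu$ differ by at most $\eta/2$ and
$|\int\phi\,\dd(\nu-\tilde\nu)|\le\eta\delta/N$.
\end{lemma}

\begin{proof}
We may take $\phi$ nondecreasing. We first treat $N=1$, and show that the sign of
$\int\phi\,\dd(\nu-\tilde\nu)$ can be prescribed. Let $F$ be the distribution
function of $\nu$. For $\theta\in[0,1)$ let $q_\theta(s)$ be the point of
$\eta(\Z+\theta)$ in $(s-\eta/2,s+\eta/2]$. Then
$\int_0^1q_\theta(s)\,\dd\theta=s$. For $p\le u<p'$ put
\[
F_\theta(u)=\begin{cases}
\max\{q_\theta(F(u)),0\},&F(u)<\|\nu\|-\eta/2,\\
\|\nu\|,&\text{otherwise},
\end{cases}
\]
and let $F_\theta=0$ on $(-\infty,p)$ and $F_\theta=\|\nu\|$ on $[p',\infty)$.
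This is the distribution function of a measure $\nu_\theta$ carried by at most
$\|\nu\|/\eta+2$ points. We have $|F_\theta-F|\le\eta/2$ and
$\int_0^1F_\theta\,\dd\theta\ge F$. Hence, for some $\theta$,
\[
\int\phi\,\dd(\nu-\nu_\theta)=\int_p^{p'}(F_\theta-F)\,\dd\phi\in[0,\eta\delta/2].
\]
Reflecting the interval gives a rounding for which this integral lies in
$[-\eta\delta/2,0]$.

For general $N$, split $[p,p']$ into at most $N$ intervals on which $\phi$
oscillates by at most $\delta/N$. Round the restrictions of $\nu$ one at a time,
each time choosing the sign opposite to that of the accumulated error. The
accumulated error never exceeds $\eta\delta/(2N)$ in modulus.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm1}]
Constants depend only on $T$. Let $n$ be large and put
\[
L=2\ln n,\qquad K=n^5,\qquad \delta=n^{-1/3},\qquad
\eps=\frac{c_T}{2n}(1+C_1\delta\ln n),
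\]
where $C_1$ will be chosen at the end. We modify $X$ in several steps. None of
the modifications depends on $t\in[1,T]$.

\emph{Step 1: the smallest and the largest jumps.}
If $\sup\Phi>L$, choose $b$ with $\Phi(b)=L$. Replace the compensated jumps of
types $|u|>K^2b$ by a Brownian motion with the same variance. By
Lemma~\ref{basic}(i), this changes $\psi(\ii r)$ by at most
\[
r^3\int_{|u|>K^2b}\frac{m(\dd u)}{u^2|u-\ii r|}\le\frac{2Lr^3}{K^2b^3}.
\]
By \eqref{esseen2} with $R=n^2b$ and Lemma~\ref{basic}(iv), the Kolmogorov error
is at most $Cn^{-2}$. If $\sup\Phi\le L$, then $\sigma=0$ and $\|m\|\le L$. In
this case choose $b$ with $m(\{|u|>b\})\le n^{-2}$ and delete the jumps of types
$|u|>b$. In both cases choose $r_0\in(0,b)$ with $M(r_0)\le n^{-2}$ and delete
the jumps of types $|u|\le r_0$. Each deletion costs at most $Tn^{-2}$.

We keep the notation $X,m,M$ for the resulting process. Now $m$ is carried by
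$\{r_0<|u|\le K^2b\}$, $M(b)\le2L$ and $\|m\|\le2K^4L$. In the decomposition
$X_t=ct+B_t+Z_t$ at level $b$ we have $\E Z_t^2\le4tL/b^2$.

\emph{Step 2: rounding.}
Define $r_j=\min\{b,\inf\{r:M(r)-M(r_{j-1})>\delta\}\}$, stopping when $r_k=b$.
Then $k\le2L/\delta+1$, and the restriction $m_j$ of $m$ to the \emph{cell}
$\{r_{j-1}<|u|<r_j\}$ has mass at most $\delta$. The possibly empty set
\[
G_j=\{K^2r_{j-1}<|u|<r_j/K^2\}
\]
is the \emph{gap} of this cell. Put $s_j=M(r_{j-1})$, $\eta_j=2\eps/w(s_j)$ and
$N=\lceil1/\delta\rceil$. By the definition of $w$,
\begin{equation}\label{eta}
te^{-ts_j}\eta_j/2\le\eps,\qquad1\le t\le T.
\end{equation}
Consider
\[
\Gamma(m_j)=\iint_{u>0>v}\frac{u}{u+|v|}\,m_j(\dd u)\,m_j(\dd v).
\]
With the negative part of $m_j$ fixed, this is the integral, against the positive
part, of a continuous monotone function with values in $[0,\delta]$. Apply
Lemma~\ref{round}, with this function and with $\eta_j$ and $N$, to $m$
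restricted to $G_j\cap(0,\infty)$. Then fix the new positive part and do the same
on $G_j\cap(-\infty,0)$. The resulting measure $\tilde m_j$ on the cell has the
same mass as $m_j$ on each half-line, and
\begin{equation}\label{area}
|\Gamma(m_j)-\Gamma(\tilde m_j)|\le2\eta_j\delta^2.
\end{equation}

\emph{Step 3: the error in one cell.}
Let $\Pi$ and $\tilde\Pi$ be the L\'evy measures corresponding to $m_j$ and
$\tilde m_j$. Let $S_j$ and $\tilde S_j$ be the associated compound Poisson
variables at time $t$, and put
\[
H(y)=(\Pi-\tilde\Pi)((-\infty,y]),\qquad
D_j(y)=\PP(S_j\le y)-\PP(\tilde S_j\le y).
\]
We have $H(0)=0$, and
$H(y)=-\operatorname{sign}(y)\int_{\{uy>0\}}e^{-uy}(m_j-\tilde m_j)(\dd u)$ for
$y\ne0$. Integration by parts gives $|H|\le\eta_j/2$. Since $m_j-\tilde m_j$
lives on the closure of $G_j$, we also have $\|H\|_{L^1}\le2/(K^2r_{j-1})$, and
$H$ has Lipschitz constant at most $2r_j/K^2$. Now
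\begin{equation}\label{series}
D_j=e^{-t\|m_j\|}\sum_{i\ge1}\frac{t^i}{i!}\sum_{l=0}^{i-1}
H*\Pi^{*l}*\tilde\Pi^{*(i-1-l)}
\end{equation}
is the convolution of $tH$ with a probability measure. Therefore
\begin{equation}\label{Dj}
|D_j|\le\frac{t\eta_j}2,\qquad
\|D_j\|_{L^1}\le\frac{2T}{K^2r_{j-1}},\qquad
|D_j(y)-D_j(0)|\le\frac{2Tr_j|y|}{K^2}.
\end{equation}
Evaluate \eqref{series} at zero. The term $i=1$ vanishes. For $u>0>v$, the sum of
independent jumps of types $u$ and $v$ is negative with probability $u/(u+|v|)$.
So the term $i=2$ is
\[
\frac{t^2}2(\Pi^{*2}-\tilde\Pi^{*2})((-\infty,0])
=t^2\big(\Gamma(m_j)-\Gamma(\tilde m_j)\big).
\]
The terms $i\ge3$ sum to at most $C\eta_j\delta^2$ in modulus. By \eqref{area},
\begin{equation}\label{D0}
|D_j(0)|\le C\eta_j\delta^2.
\end{equation}

\emph{Step 4: only one cell matters at each point.}
Replace $m_j$ by $\tilde m_j$ for $j=1,\dots,k$ in turn. The $j$th replacement
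changes the distribution function at $x$ by $-\E D_j(x-U_j-R_j)$. Here $U_j$ is
the sum of the current jumps of types $|u|\le r_{j-1}$, whose total rate is
$s_j$. The independent variable $R_j$ is the sum of $ct$, $Z_t$ and the jumps of
types $r_j\le|u|\le b$.

The event that $U_j$ contains a jump contributes at most
$r_{j-1}\|D_j\|_{L^1}\le2T/K^2$. Its complement contributes
$e^{-ts_j}\E D_j(x-R_j)$. Since $\E|R_j-ct|\le CL/r_j$, we have
$|R_j-ct|\le K/r_j$ outside an event of probability $CL/K$. Off that event there
are three cases.
\begin{itemize}
\item If $|x-ct|\le2K/r_j$, then $|x-R_j|\le3K/r_j$. By \eqref{eta}, \eqref{Dj}
and \eqref{D0}, $e^{-ts_j}|D_j(x-R_j)|\le C\eps\delta^2+C/K$.
\item If $|x-ct|>2K/r_{j-1}$, then $|x-R_j|>K/r_{j-1}$. Markov's inequality for
$S_j$ and $\tilde S_j$ gives $|D_j(x-R_j)|\le C/K$.
\item If $2K/r_j<|x-ct|\le2K/r_{j-1}$, then \eqref{eta} and \eqref{Dj} give
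$e^{-ts_j}|D_j(x-R_j)|\le\eps$.
\end{itemize}
For given $x$ and $t$, the last case occurs for at most one $j$. The total error
of the rounding is thus at most
\[
\eps+Ck(\eps\delta^2+L/K)\le\eps(1+C\delta\ln n)+Cn^{-2}.
\]

\emph{Step 5: the complement of the gaps.}
The part of $m$ that has not been rounded lies in the sets
$\{r_j/K^2\le|u|\le K^2r_j\}$, $0\le j\le k$. Split it into $O(k\ln n)$ pieces,
each carried by an interval $\pm[r,2r]$, and replace each piece by its Gaussian
quadrature of order $q=\lceil20\ln n\rceil$. The density $ue^{-ux}$ is an
analytic function of $u$ with values in $L^1(0,\infty)$, and its norm
$|u|/\re u$ is at most $5$ in the disc $|u-3r/2|\le r$. By Cauchy's estimates, on
$[r,2r]$ it lies within $10\cdot4^{-q}$ of its Taylor polynomial of degree
$2q-1$. So the L\'evy measure changes by at most $20\cdot4^{-q}\|m\|\le n^{-2}$
in total variation norm, and the law at time $t$ changes by at most $Tn^{-2}$.

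The process is now hyperexponential, and it remains to count its atoms. The
intervals $[s_j,s_j+m(G_j)]$ do not overlap, and $w(s_j)\le e^{T\delta}w(s)$ for
$s$ in the $j$th of them. The number of atoms is therefore at most
\[
\sum_{j=1}^k\Big(\frac{w(s_j)m(G_j)}{2\eps}+4N\Big)+Ck\ln^2n
\le\frac{e^{T\delta}c_T}{2\eps}+Cn^{2/3}\ln n .
\]
If $C_1$ is large enough, this is at most $n$ for all large $n$. Adding the
errors of Steps 1, 4 and 5 gives the upper bound.
\end{proof}

The lower bounds rest on the fact that a process in $\HH_n$ occupies at most
$n+2$ scales, however its parameters are chosen.

\begin{lemma}\label{scales}
For every $\theta>0$ there is $K=K(\theta,T)>1$ with the following property. For
each $Y\in\HH_n$ there is a set $\Sigma\subset[0,\infty)$ of at most $n+2$ points
such that $\PP(x_1<Y_t\le x_2)\le\theta$ whenever $1\le t\le T$, $0<x_1<x_2$ and
$[x_1/K,Kx_2]\cap\Sigma=\emptyset$.
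\end{lemma}

\begin{proof}
Take $L\ge1$ and $K\ge2T$. If $\sup\Phi_Y>L$, choose $b$ with $\Phi_Y(b)=L$ and
write $Y_t=ct+B_t+Z_t$ at level $b$. Otherwise the same decomposition holds with
$b=\infty$ and $Z=0$. In both cases $B$ has rate at most $2L$. Let $\Sigma$
consist of $1/b$, $|c|$ and the numbers $1/|u|$ for the atoms $u$ of $m_Y$.

If $1/b>Kx_2$, then Lemma~\ref{basic}(iv) bounds the probability by
$C(1/K+e^{-L})$. Suppose instead that $1/b<x_1/K$. The event that $B_t$ contains
a jump with $1/|u|>Kx_2$ contributes at most $1/K$, by the density bound. All
other jumps of $B$ have $1/|u|<x_1/K$, and their sum together with $Z_t$ has
first absolute moment at most $4TLx_1/K$. Since $|c|\notin[x_1/K,Kx_2]$, the
point $ct$ is at distance at least $x_1/2$ from $[x_1,x_2]$. By Markov's
inequality, the probability is at most $(1+8TL)/K$. Choose first $L$ and then $K$
large.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm1}]
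Let $X$ be the driftless compound Poisson subordinator with
$m(\dd u)=\dd u/(Ru)$ on $[1,e^{RA}]$. Its L\'evy density is $O(e^{-x})$. Its
jumps up to time $T$ are $E_ie^{-Rv_i}$, occurring at times $\tau_i$, where the
points $(\tau_i,v_i)$ form a unit Poisson process on $[0,T]\times[0,A]$. The
event $\{X_t\le e^{-Rs}\}$ agrees with the event that no point has $\tau_i\le t$
and $v_i<s$, unless some $|v_i-s|\le R^{-1/2}$, some $E_i\le e^{-\sqrt R}$, or
$\sum E_i\ge e^{\sqrt R}$. Hence, for fixed $A$,
\begin{equation}\label{spread}
\PP(X_t\le e^{-Rs})=e^{-ts}+o(1),\qquad R\to\infty,
\end{equation}
uniformly in $s\in[0,A]$ and $t\in[1,T]$.

Let $Y\in\HH_n$ and $\theta>0$, and take $K$ and $\Sigma$ from
Lemma~\ref{scales}. Remove from $[0,A]$ the open neighborhoods of radius
$2R^{-1}\ln K$ of the points $-R^{-1}\ln y$, $y\in\Sigma\setminus\{0\}$. There
remain at most $n+3$ intervals, of total length $A-o(1)$ uniformly in $Y$. The
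image of each under $s\mapsto e^{-Rs}$, without its left endpoint, has
probability at most $\theta$ for $Y_t$. By \eqref{spread},
\[
\dTV(X_1,Y_1)\ge1-e^{-A}-(n+3)\theta-o(1).
\]
Letting $R\to\infty$, $\theta\to0$ and $A\to\infty$ proves (ii).

For (i), take $A=\ln n$ and let $\eps=\sup_{1\le t\le T}\dK(X_t,Y_t)$. Cut the
remaining intervals at the multiples of $n^{-1/2}$. This gives at most
$n+3+\sqrt n\ln n$ pieces. For a piece $[s,s']$, choose $t\in[1,T]$ with
$te^{-ts}=w(s)$. Then
\[
e^{-T/\sqrt n}\int_s^{s'}w(v)\,\dd v\le e^{-ts}-e^{-ts'}\le2\eps+\theta+o(1).
\]
Sum over the pieces, take the infimum over $Y$, and let $R\to\infty$ and then
$\theta\to0$. Since $\int_A^\infty w=1/n$ for $n\ge3$, the quantity in (i) is at
least
\[
\frac{e^{-T/\sqrt n}(c_T-1/n)}{2(n+3+\sqrt n\ln n)}
=\frac{c_T}{2n}\big(1-O(n^{-1/2}\ln n)\big).\qedhere
\]
\end{proof}

\subsection{Approximating a fixed process}

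Much faster convergence, even in total variation, is possible under a mild
condition.

\begin{assumptionA}
There is $\gamma>0$ such that $M(r)\le r^\gamma$ for all small $r$ and
$\Phi(r)\ge\gamma\ln r$ for all large $r$.
\end{assumptionA}

This says that $X_1$ has a finite moment of some positive order and that its
characteristic function decays at least like a power. Let $m'$ be the density of
the absolutely continuous part of $m$. With $x_+=\max\{x,0\}$ and
$\ln0=-\infty$, define
\begin{align*}
I(L)&=\sum_\pm\int_0^\infty
\Big(L-\Phi(r)+\ln\min\{1,M_\pm(r)\}\Big)_+\frac{\dd r}r,\\
J(L)&=\sum_\pm\int_0^\infty
\Big(L-\Phi(r)+\ln\min\{1,r\,m'(\pm r)\}\Big)_+\frac{\dd r}r.
\end{align*}
We denote the summands by $I_\pm$ and $J_\pm$. Let $N_{\mathrm K}(\eps)$ be the
least $n$ for which some $Y\in\HH_n$ satisfies
$\sup_{1\le t\le T}\dK(X_t,Y_t)\le\eps$, and define $N_{\mathrm{TV}}(\eps)$
likewise.

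\begin{theorem}\label{thm2}
Let $X\in\CM$ satisfy Assumption A, and let $T\ge1$ and $\kappa\in(0,1)$. There
is a constant $C$ such that, for all sufficiently large $L$,
\[
J((1-\kappa)L)-CL\ \le\ \pi^2N_{\mathrm K}(e^{-L})\ \le\
\pi^2N_{\mathrm{TV}}(e^{-L})\ \le\ I((1+\kappa)L).
\]
\end{theorem}

The middle inequality is immediate. For the upper bound we need a quadrature
estimate on one long block. For a differentiable function $\zeta$ write
$[\zeta](z)=|\zeta(z)|+|z\zeta'(z)|$.

\begin{lemma}\label{block}
For each $\delta\in(0,1)$ there are $A\ge1/\delta$, $V_0$ and $C$ with the
following property. Let $\nu$ be a finite measure on $[p,pe^A]$ with $p>0$, let
$V\ge V_0$, and let $q\ge1$ be an integer. Then there is a positive measure
$\tilde\nu$, carried by at most $(1+\delta)AV/\pi^2+q$ points of $[p,pe^A]$, such
that $\zeta(z)=\int\frac z{u-z}(\tilde\nu-\nu)(\dd u)$ satisfies, for imaginary
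$z$,
\[
[\zeta](z)\le C\|\nu\|\times\begin{cases}
Ve^{-V},&p/e\le|z|\le pe^{A+1},\\
qe^{-q}\min\{1,|z|/p\},&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
The functions $g_1(x)=-\ln(1-1/\cosh x)$ and $g_2(x)=-\ln|\tanh x|$ are even, and
they are positive and decreasing on $(0,\infty)$. Expansion in powers of $e^{-x}$
gives $\int_0^\infty g_1=3\pi^2/8$ and $\int_0^\infty g_2=\pi^2/8$. Choose $B$
and $\Delta_0>0$ with
\[
2\int_{2\Delta_0}^B(g_1+g_2)\ge\frac{\pi^2}{1+\delta/2},
\qquad\text{and put}\quad\Delta=\frac{\pi^2}{(1+\delta/2)V}.
\]
Take $V_0\ge1$ so large that $\Delta\le\Delta_0$. Let $\ln\xi_1,\dots,\ln\xi_k$
be the points of $\Delta\Z$ within distance $B+1$ of $[\ln p,\ln p+A]$. If $A$ is
large enough in terms of $\delta$, then
$k\le(A+2B+2)/\Delta+1\le(1+\delta)AV/\pi^2$.

Let $\omega(u)=u^q\prod_j(u^2+\xi_j^2)$, and let $\tilde\nu/\omega$ be the
Gaussian quadrature of order $k+q$ for $\nu/\omega$. Then $\tilde\nu-\nu$
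annihilates $u^i$ for $-q\le i<q$; in particular $\|\tilde\nu\|=\|\nu\|$.
Subtracting a partial geometric sum, we may therefore multiply the kernel
$z/(u-z)$ in the definition of $\zeta$ by $(z/u)^q$, or by $(u/z)^q$, without
changing $\zeta$. This proves the second estimate.

The measure $\tilde\nu-\nu$ also annihilates $P(u)/\prod_j(u^2+\xi_j^2)$ for
polynomials $P$ of degree less than $2k$. Put
\[
\varrho(u)=\prod_{j=1}^k\frac{(u-\xi_j)^2}{u^2+\xi_j^2}.
\]
As a function of $u$, the quotient $(1-\varrho(u)/\varrho(z))/(u-z)$ has that
form. Hence
\begin{equation}\label{rem}
\zeta(z)=\frac1{\varrho(z)}\int\frac{z\varrho(u)}{u-z}\,(\tilde\nu-\nu)(\dd u).
\end{equation}
For $u=e^s$, the $j$th factor of $\varrho(u)$ is $e^{-g_1(s-\ln\xi_j)}$. For
$z=\pm\ii e^s$, the $j$th factor of $1/\varrho(z)$ has modulus
$e^{-g_2(s-\ln\xi_j)}$. If $s$ is within distance one of $[\ln p,\ln p+A]$, then
monotonicity gives
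\[
\sum_jg_l(s-\ln\xi_j)\ge2\sum_{2\le i\le B/\Delta}g_l(i\Delta)
\ge\frac2\Delta\int_{2\Delta}^Bg_l,\qquad l=1,2,
\]
even when one term on the left is omitted. Thus
$|\varrho(u)/\varrho(z)|\le e^{-V}$ in the first range of $z$, even when one
factor of $1/\varrho(z)$ is omitted. On the imaginary axis, each factor of
$1/\varrho(z)$ and the kernel $z/(u-z)$ are bounded by one, and so are their
images under $z\,\dd/\dd z$. The product rule in \eqref{rem} gives
$[\zeta](z)\le2(k+2)\|\nu\|e^{-V}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm2}]
We may assume $m\ne0$. Fix $\delta\in(0,1/2)$ and take $A$ from
Lemma~\ref{block}. Constants may depend on $X$, $T$ and $\delta$. For large $L$
we construct $Y\in\HH_n$ with
\begin{equation}\label{goal}
\pi^2n\le I((1+26\delta)L),\qquad
\sup_{1\le t\le T}\dTV(X_t,Y_t)\le CL^2e^{-L}.
\end{equation}
The result follows on replacing $L$ by $(1+\delta)L$ and taking $\delta$ small.

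\emph{Step 1: construction.}
Choose $b$ with $\Phi(b)=L$. Then $b\to\infty$ and $b\le e^{CL}$. Put
$f=\min\{\Phi,L\}$ and $q=\lceil(1+2\delta)L\rceil$. We describe the construction
on the positive half-line. The negative one is treated by reflection, and a
half-line without mass is ignored. Let
\[
a_+=\inf\{r:M_+(r)>e^{-L}\},\qquad g=\ln\min\{1,M_+\}.
\]
Then $e^{-CL}\le a_+\le C$, and $g\ge-L$ on $[a_+,\infty)$. Delete the jumps of
types in $(0,a_+)$, which costs at most $Te^{-L}$ in total variation. Let
$\psi_0$ and $\Phi_0$ belong to the process left after the deletions on both
sides. Note that $\Phi-2e^{-L}\le\Phi_0\le\Phi$.

For each $p=a_+e^{jA}<6b$, $j\ge0$, apply Lemma~\ref{block} to $m$ restricted to
$[p,pe^A)$, with
\[
V=V_p:=2\delta L+\big(L-f(p/e)+g(pe^A)\big)_+.
\]
There remains a half-line $[p_*,\infty)$ with $p_*\ge6b$. Up to a linear term, it
contributes $z^2\int(1-zv)^{-1}\nu(\dd v)$ to the exponent, where $\nu$ is the
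image of $u^{-2}m(\dd u)$ under $v=1/u$, and $\|\nu\|\le2L/b^2$. As in
\cite{HK}, keep the linear term and replace $\nu$ by its Gaussian quadrature of
order $q$. This produces at most $q$ exponentials. Finally, add the Gaussian term
$e^{-2L}z^2/b^2$. This defines $Y$.

\emph{Step 2: the number of exponentials.}
Let $\ell=\ln(b/a_+)$, so that $\ell\to\infty$ and $I_+(L)\le L\ell$. There are
at most $\ell/A+C$ blocks. For $r$ in the block starting at $p$,
\[
V_p\le2\delta L+\big(L-\Phi(r)+g(r)\big)_+
+\big(f(pe^A)-f(p/e)\big)+\big(g(pe^A)-g(p)\big).
\]
The last two terms sum to at most $3L$ over all blocks. Integrating against
$\dd r/r$ gives $\sum_pAV_p\le I_+(L)+2\delta L\ell+CL$. Since $q\le2L+1$ and
$A\ge1/\delta$, the number $n_+$ of positive atoms satisfies
\[
\pi^2n_+\le I_+(L)+25\delta L\ell
\]
for large $L$. Fix $r_*$ with $M_+(r_*)>0$. Then $\Phi$ is bounded to the left of
$r_*$ and $g$ is bounded to the right of it, so $L-\Phi+g\ge-C$ on $[a_+,b]$.
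Hence $I_+((1+26\delta)L)\ge I_+(L)+(26\delta L-C)\ell$. This proves the first
part of \eqref{goal}.

\emph{Step 3: the error in the exponent.}
Let $a$ be the smaller of the numbers $a_\pm$ that were defined, and let $z$ be
imaginary with $|z|\le2b$. By Lemma~\ref{basic}(i), the block starting at $p$ has
mass at most $M_+(pe^A)\le CLe^{g(pe^A)}$. In both ranges of Lemma~\ref{block},
its error is therefore at most
\[
CL^2e^{-(1+2\delta)L+f(|z|)}\min\{1,|z|/a\}.
\]
The added Gaussian term obeys the same bound. So does the error
$z^2\int(zv)^q(1-zv)^{-1}(\tilde\nu-\nu)(\dd v)$ of the remaining half-line,
because $|zv|\le1/3$ there. There are at most $CL$ blocks. Thus, for large $L$,
the function $\zeta=\psi_Y-\psi_0$ satisfies
\begin{equation}\label{zeta}
[\zeta](z)\le e^{-(1+\delta)L+f(|z|)}\min\{1,|z|/a\}\le1.
\end{equation}

\emph{Step 4: total variation.}
Fix a smooth even function $\chi$ that equals one on $[-1,1]$ and vanishes
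outside $[-2,2]$. The functions
$\chi_k(\xi)=\chi(\xi/(2^kb))-\chi(\xi/(2^{k-1}b))$, $k\in\Z$, sum to one for
$\xi\ne0$, and $\chi_k$ is supported in $\{2^{k-1}b\le|\xi|\le2^{k+1}b\}$. For
any process in $\CM$, Lemma~\ref{basic}(i) and (iii) show that on this support
\begin{equation}\label{center}
|\psi'(\ii\xi)-c_k|\le C\,\Phi(|\xi|)/|\xi|,\qquad c_k:=\re h(\ii2^kb),
\end{equation}
with $C$ absolute. Let $\|F\|_W$ be the $L^1$ norm of the inverse Fourier
transform of $F$. It is unchanged when $F$ is multiplied by $e^{-\ii tc_k\xi}$.
We insert this factor before each use of \eqref{beurling}.

For $k\le0$, write $e^{t\psi_Y}-e^{t\psi_0}=e^{t\psi_0}(e^{t\zeta}-1)$, with all
exponents evaluated at $\ii\xi$. We have $\Phi\le4L$ on the support of $\chi_k$.
From \eqref{beurling}, \eqref{zeta} and \eqref{center},
\[
\|\chi_k(e^{t\psi_Y}-e^{t\psi_0})\|_W\le CLe^{-(1+\delta)L}\min\{1,2^kb/a\}.
\]
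Since $\ln(b/a)\le CL$, these terms sum to at most $CL^2e^{-L}$.

For $k\ge1$ we treat the two processes separately. The function $(1+x)e^{-x}$
decreases on $[0,\infty)$, so \eqref{beurling} and \eqref{center} give
\[
\|\chi_ke^{t\psi_0}\|_W\le C(1+x_k)e^{-x_k},\qquad x_k=\Phi_0(2^{k-1}b),
\]
and similarly for $Y$. By Assumption A, \eqref{zeta} and the presence of the
Gaussian term,
\[
\Phi_0(2^{k-1}b)\ge\max\{L,\gamma(k-1)\ln2\}-1,\qquad
\Phi_Y(2^{k-1}b)\ge\max\{L-2,\,4^{k-1}e^{-2L}\}.
\]
In each case the sum over $k\ge1$ is at most $CL^2e^{-L}$. The difference of the
two characteristic functions vanishes at zero, so it is the sum of all the
pieces. This completes the proof of \eqref{goal}.
\end{proof}

For the lower bound we first pass from distribution functions to exponents.
Analyticity lets us do this with a loss that does not depend on the frequency.

\begin{lemma}\label{transfer}
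Let $X,Y\in\CM$, $L\ge1$ and $\dK(X_1,Y_1)\le e^{-L}$. Put $\zeta=\psi_Y-\psi$.
If $r>0$, $\Phi(r)\le L$ and $|\zeta(\ii r)|\le1$, then
$|\zeta(\ii r)|\le CLe^{\Phi(r)-L}$, with $C$ absolute.
\end{lemma}

\begin{proof}
Let $c=\re h(\ii r)$ and
$D(\xi)=e^{-\ii c\xi}(e^{\psi_Y(\ii\xi)}-e^{\psi(\ii\xi)})$. We have
$\Phi_Y(r)\le L+1$ and $|h_Y(\ii r)-h(\ii r)|\le1/r$. By Lemma~\ref{basic}(iii),
both $|h(z)-c|$ and $|h_Y(z)-c|$ are at most $(2L+2)/r$ for $|z-\ii r|\le r/2$.
So $D$ is analytic and bounded by $2e^{3L+3}$ in the disc $|\xi-r|\le r/2$. On
the real line $|D|\le2$. Put
\[
R=\frac{16L}r,\qquad k(y)=\frac{\sin(Ry)}{\pi y}\,e^{-Ry^2/r}.
\]
We claim that
\begin{equation}\label{repro}
\Big|D(r)-\int_\R D(r+y)k(y)\,\dd y\Big|\le Ce^{-L}.
\end{equation}
The range $|y|>r/2$ contributes at most $Ce^{-4L}$. Deform $[-r/2,r/2]$ to the
lower semicircle and write the sine in terms of $e^{\pm\ii Ry}$. Moving the term
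with $e^{\ii Ry}$ to the upper semicircle produces the residue term $D(r)$. On
$|y|=r/2$ we have $|e^{-Ry^2/r}|\le e^{-4L+R|\im y|}$. Each semicircle therefore
contributes at most $Ce^{3L}e^{-4L}$, which proves \eqref{repro}.

The integral in \eqref{repro} equals $\E\varphi(Y_1-c)-\E\varphi(X_1-c)$, where
$\varphi(x)$ is $e^{\ii rx}$ times the convolution of $\mathbf1_{[-R,R]}$ with a
Gaussian probability density. The total variation of $\varphi$ is at most
$2+2Rr=2+32L$. Integration by parts gives $|D(r)|\le CLe^{-L}$. Finally,
\[
|D(r)|=e^{-\Phi(r)}|e^{\zeta(\ii r)}-1|\ge e^{-\Phi(r)}|\zeta(\ii r)|/4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm2}]
Let $L$ be large, and let $Y\in\HH_n$ satisfy $\dK(X_1,Y_1)\le e^{-L}$. Constants
do not depend on $Y$. Put
\[
\zeta=\psi_Y-\psi,\qquad L_1=L-2\ln L,\qquad f=\min\{\Phi,L_1\},\qquad
a=e^{-L/\gamma},
\]
and choose $b$ with $\Phi(b)=L_1$. By Assumption A, $M(a)\le e^{-L}$ and
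$\ln(b/a)\le CL$.

If $r\le b$ and $|\zeta(\ii r)|\le1$, then Lemma~\ref{transfer} gives
$|\zeta(\ii r)|\le\frac12e^{\Phi(r)-L_1}\le\frac12$. Since $\zeta$ is continuous
and $\zeta(0)=0$, this bound holds on all of $[0,b]$. For $r\ge b$,
Lemma~\ref{basic} gives $|h(\ii r)-h(\ii b)|\le Lr/b^2$, and the same holds for
$h_Y$. Hence $|\zeta(\ii r)|\le3L(r/b)^2$ for such $r$. Altogether,
\begin{equation}\label{global}
|\zeta(\ii\xi)|\le3Le^{f(|\xi|)-L_1}|1+\ii\xi/b|^2,\qquad\xi\in\R.
\end{equation}

Let $u_1,\dots,u_{n_+}$ be the positive atoms of $m_Y$. For $\re z>0$ define
\[
G(z)=\exp\Big(-\frac2\pi\int_0^\infty\frac{zf(r)}{z^2+r^2}\,\dd r\Big),\qquad
F(z)=\frac z{z+a}\,\frac{G(z)}{(1+z/b)^3}
\prod_{j=1}^{n_+}\Big(\frac{z-u_j}{z+u_j}\Big)^2.
\]
The function $-\ln|G|$ is the Poisson integral of $f(|\xi|)$. So $|G|\le1$, and
the boundary values satisfy $|G(\ii\xi)|=e^{-f(|\xi|)}$. The function $F$ is
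nonnegative on $(0,\infty)$, vanishes at each $u_j$, and is $O(|z|^{-3})$ at
infinity. Cauchy's theorem gives
$\int F(\ii\xi)\,\dd\xi=\int\xi F(\ii\xi)\,\dd\xi=0$ and
\[
\frac1{2\pi}\int_\R\frac{F(\ii\xi)}{u-\ii\xi}\,\dd\xi
=\begin{cases}F(u),&u>0,\\0,&u<0.\end{cases}
\]
At $z=\ii\xi$, the integrand in \eqref{h} is bounded by
$\max\{|\xi|,|\xi|^{-1}\}/(1+u^2)$, and $F(\ii\xi)=O(|\xi|)$ near zero. So
Fubini's theorem applies, and together with \eqref{global} it yields
\begin{equation}\label{dual}
\begin{aligned}
\int_0^\infty F\,\dd m=\int_0^\infty F\,\dd(m-m_Y)
&=-\frac1{2\pi}\int_\R F(\ii\xi)\frac{\zeta(\ii\xi)}{\ii\xi}\,\dd\xi\\
&\le Le^{-L_1}\int_\R\frac{\dd\xi}{|a+\ii\xi|\,|1+\ii\xi/b|}\le CL^4e^{-L}.
\end{aligned}
\end{equation}

Let $S$ be the set of $u\ge a$ at which the integrand of $J_+((1-\kappa)L)$ is
positive. Then $S\subset[a,b]$, so $\ell:=\int_S\dd u/u\le CL$. If $\ell>0$,
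Jensen's inequality and \eqref{dual} give
\begin{equation}\label{jensen}
\int_S\ln\big(F(u)\,u\,m'(u)\big)\frac{\dd u}u
\le\ell\ln\frac{CL^4e^{-L}}\ell\le1-(1-\kappa)L\ell.
\end{equation}
The outer inequality also holds if $\ell=0$.

We now bound the factors of $F$ from below. First, $u(u+a)^{-1}(1+u/b)^{-3}$ is
at least $1/16$ on $[a,b]$. Next,
\[
-\ln G(u)=\int_\R\frac{f(ue^x)}{\pi\cosh x}\,\dd x,\qquad
\int_0^\infty|f(ue^x)-f(u)|\frac{\dd u}u\le L|x|,
\]
the latter because $f$ is monotone with values in $[0,L]$. Hence
$\int_0^\infty|\ln G+f|\,\dd u/u\le CL$. Finally,
\[
\int_S\ln\Big(\frac{u-u_j}{u+u_j}\Big)^2\frac{\dd u}u
\ge\int_\R\ln\tanh^2(x/2)\,\dd x=-\pi^2.
\]
Inserting these bounds in \eqref{jensen}, we obtain
\[
\pi^2n_+\ge\int_S\Big((1-\kappa)L-\Phi(u)+\ln(u\,m'(u))\Big)\frac{\dd u}u-CL.
\]
Since $(\ln x)_+\le x$, the interval $(0,a)$ contributes at most $e^LM(a)\le1$ to
$J_+((1-\kappa)L)$. Thus $\pi^2n_+\ge J_+((1-\kappa)L)-CL$. Apply the same
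argument to $-X$ and $-Y$, and add the two inequalities.
\end{proof}

\section{Explicit examples}\label{examples}

Fix $0<t\le T$, let $d$ be either $\dK$ or $\dTV$, and put
\[
\mathcal E_n=\inf_{Y\in\HH_n}\ \sup_{t\le s\le T}d(X_s,Y_s).
\]
In this section $\sigma=0$, and $k\in\{1,2\}$ is the number of half-lines charged
by $\mu$. Conditions on $\mu$ are imposed on each of these half-lines. We apply
Theorem~\ref{thm2} to the process $(X_{ts})_{s\ge0}$, which has rate measure
$tm$; the functions $I$ and $J$ refer to that process. Assumption A holds in
every case below.

\subsection{Example 1: CGMY and NIG processes}

\begin{proposition}
Suppose that $\mu$ vanishes near zero and, for large $|u|$, has a density
comparable to $|u|^\alpha$, where $0<\alpha<2$. Then
\[
-\ln\mathcal E_n\sim\frac{\pi^2\alpha}{k}\,\frac n{\ln n}.
\]
\end{proposition}

\begin{proof}
Here $\Phi(r)$ is comparable to $r^\alpha$ for large $r$. On a charged half-line,
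the integrands of $I(L)$ and $J(L)$ are at most $L$ and vanish outside
$[1/C,CL^{1/\alpha}]$. On $[C,L^{1/\alpha}/C]$ they equal $L-O(r^\alpha)$. So
both $I(L)$ and $J(L)$ equal $(k/\alpha)L\ln L+O(L)$. By Theorem~\ref{thm2}, the
number of exponentials needed for accuracy $e^{-L}$ is asymptotic to
$kL\ln L/(\pi^2\alpha)$ in both distances. Inverting this relation gives the
claim.
\end{proof}

The identities
\[
\frac{e^{-x}}{x^{1+\alpha}}
=\int_1^\infty\frac{(u-1)^\alpha}{\Gamma(1+\alpha)}e^{-ux}\,\dd u,\qquad
\frac{K_1(x)}x=\int_1^\infty\sqrt{u^2-1}\,e^{-ux}\,\dd u
\]
show that this covers CGMY processes of index $\alpha\in(0,2)$, and NIG processes
with $\alpha=1$. For these models, no choice of hyperexponential approximations
turns the exponential convergence of exponents in \cite{HK} into exponential
convergence of distribution functions.

\subsection{Example 2: Gamma and VG processes}

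\begin{proposition}\label{VG}
Suppose that $\mu$ vanishes near zero and, for large $|u|$, has a density that
tends to a finite positive limit. Let $\beta$ be the sum of these limits over the
charged half-lines. Then $-\ln\mathcal E_n\sim\pi\sqrt{2\beta tn/k}$.
\end{proposition}

\begin{proof}
Now $\Phi(r)\sim\beta\ln r$, and the logarithmic terms in $I$ and $J$ are bounded
for large $r$. Hence $I(L)\sim J(L)\sim kL^2/(2\beta t)$, and we conclude as
before.
\end{proof}

The standard Gamma subordinator has $k=\beta=1$. A VG process with variance rate
$\nu$ has $k=2$ and $\beta=2/\nu$. The next statement makes the comparison with
\cite[Theorem 1]{HK}.

\begin{proposition}
Let $\psi(z)=-\ln(1-z^2)$, let $n$ be even, and let $X^{(n)}$ have the Pad\'e
approximant $\psi^{[n+1/n]}$ as its exponent. Then
\[
\dK(X_t,X_t^{(n)})\ge\tfrac12(en)^{-2t},\qquad\text{whereas}\qquad
\mathcal E_n=e^{-(\pi+o(1))\sqrt{2tn}}.
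\]
\end{proposition}

\begin{proof}
Write $n=2j$ and $\phi(z)=-\ln(1-z)$. Since
$\phi^{[j/j]}(z^2)=\psi(z)+O(z^{2n+2})$, we have
$\psi^{[n+1/n]}(z)=\phi^{[j/j]}(z^2)$. By \cite[Proposition 1]{HK} and its proof,
\[
\phi^{[j/j]}(z)=\frac{2\sum_{i=0}^j\binom ji^2(H_{j-i}-H_i)(1-z)^i}
{\sum_{i=0}^j\binom ji^2(1-z)^i},
\]
where $H_i$ is the $i$th harmonic number. The limit at infinity is $-2H_j$, so
$X^{(n)}$ is a compound Poisson process of rate $2H_j$. Its law at time $t$ has
an atom of mass $e^{-2tH_j}\ge(en)^{-2t}$, while the law of $X_t$ is continuous.
The second claim is Proposition~\ref{VG} with $k=\beta=2$.
\end{proof}

\subsection{Example 3: Stable processes}

\begin{proposition}\label{stable}
If $X$ is $\alpha$-stable with $0<\alpha<2$, then
$-\ln\mathcal E_n\sim\pi\sqrt{2\alpha n/k}$.
\end{proposition}

\begin{proof}
On a charged half-line, $M_\pm(r)$, $rm'(\pm r)$ and $\Phi(r)$ are positive
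multiples of $r^\alpha$. The range $r<1$ contributes $kL^2/(2\alpha)+O(L)$ to
both $I(L)$ and $J(L)$, and the range $r\ge1$ contributes $O(L\ln L)$. Apply
Theorem~\ref{thm2}.
\end{proof}

\section{Concluding remarks}\label{remarks}

The closest antecedent of Theorem~\ref{thm1} known to us is the spectral
approximation of Vatamidou, Adan, Vlasiou and Zwart \cite{VAVZ}. They round the
mixing measure of a completely monotone probability distribution to its
quantiles, and obtain an error of order $1/n$. Applied directly to the jumps of a
compound Poisson process, this gives a bound proportional to the jump rate, and
it gives nothing for infinite activity. Theorem~\ref{thm1} is uniform over all
rates. The replacement of small jumps by a Brownian motion, used in its first
step, is standard; see \cite{AR,CLM}.

The proof of Theorem~\ref{thm2} borrows from rational approximation theory.
Gaussian quadrature with a rational weight is the classical route to multi-point
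Pad\'e approximants of Markov functions, going back to Gonchar \cite{Gonchar}.
Beckermann, Bisch and Luce \cite{BBL} give sharp bounds for such approximants on
real intervals, and Lemma~\ref{block} is an estimate of the same kind on the
imaginary axis. Interpolation at several real points already appears in
\cite[Section 3.4]{HK}, without error bounds. Gaussian rules on geometric blocks
were used by Bayer and Breneis \cite{BB} to obtain root-exponential upper bounds
for fractional kernels. Averaging $\ln|(u-u_j)/(u+u_j)|$ against $\dd u/u$ is
Newman's device \cite{Newman}. For $k=2$, the exponent in
Proposition~\ref{stable} agrees with that of best rational approximation to
$|x|^\alpha$ on $[-1,1]$; see Stahl \cite{Stahl}. What Theorem~\ref{thm2} adds is
the allocation of nodes that is optimal for the law of a L\'evy process, with a
lower bound that holds against every hyperexponential competitor.

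Both upper bounds extend to discretely monitored functionals. Let
$0=t_0<t_1<\dots<t_l$ have increments in $[1,T]$, and replace the increments of
$X$ by those of $Y$ one at a time. The law of $(X_{t_1},\dots,X_{t_l})$ changes
by at most $l\sup_t\dTV(X_t,Y_t)$ in total variation. A barrier probability
$\PP(X_{t_i}\le x_i,\ 1\le i\le l)$ changes by at most $l\sup_t\dK(X_t,Y_t)$,
since the event is monotone in each increment.

Some questions are left open. We do not treat continuously monitored extrema. The
two bounds in Theorem~\ref{thm2} need not match for irregular rate measures; for
instance, $J=0$ when $m$ is singular. Finally, our constructions give up the
matching of $2n+1$ moments, and the results are asymptotic. They do not say which
scheme is better for the small values of $n$ tested in \cite{HK}.

\section*{Appendix: Gaussian quadrature and Fourier inequalities}

\begin{theorem}[{\cite[Section 3.4]{Szego}}]
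Let $\nu$ be a finite positive measure on a bounded interval, and let $q\ge1$.
There is a positive measure $\tilde\nu$, carried by at most $q$ points of that
interval, such that $\int P\,\dd\tilde\nu=\int P\,\dd\nu$ for all polynomials $P$
of degree at most $2q-1$.
\end{theorem}

This is the Gaussian quadrature of order $q$. If $\nu$ is already carried by at
most $q$ points, then $\tilde\nu=\nu$.

\begin{theorem}[Esseen's inequalities; {\cite[Chapters III and V]{Petrov}}]
Let $U$ and $V$ have characteristic functions $\varphi_U$ and $\varphi_V$. There
is an absolute constant $C$ such that, for all $x,R>0$,
\begin{align}
Q(U,x)&\le Cx\int_0^{1/x}|\varphi_U(r)|\,\dd r,\label{esseen1}\\
\dK(U,V)&\le C\int_0^R|\varphi_U(r)-\varphi_V(r)|\,\frac{\dd r}r+C\,Q(U,1/R).
\label{esseen2}
\end{align}
\end{theorem}

We also use a form of the Carlson--Beurling inequality. If $F\in C^1(\R)$
vanishes outside $[-R,R]$, then its inverse Fourier transform $\check F$
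satisfies
\begin{equation}\label{beurling}
\|F\|_W=\|\check F\|_{L^1}\le C\big(\|F\|_\infty+R\|F'\|_\infty\big).
\end{equation}
By scaling it suffices to take $R=1$. Then the Cauchy--Schwarz inequality gives
$\|\check F\|_{L^1}^2\le\pi\int(1+x^2)|\check F(x)|^2\,\dd x$, and Plancherel's
theorem finishes the proof.

\begin{thebibliography}{99}

\bibitem{AMP} Asmussen, S., Madan, D. and Pistorius, M. (2007). Pricing equity
default swaps under an approximation to the CGMY L\'evy model. arXiv:0711.2807.

\bibitem{AR} Asmussen, S. and Rosi\'nski, J. (2001). Approximations of small
jumps of L\'evy processes with a view towards simulation. \emph{J. Appl. Probab.}
\textbf{38} 482--493.

\bibitem{BB} Bayer, C. and Breneis, S. (2023). Weak Markovian approximations of
rough Heston. arXiv:2309.07023.

\bibitem{BBL} Beckermann, B., Bisch, J. and Luce, R. (2021). On the rational
approximation of Markov functions, with applications to the computation of Markov
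functions of Toeplitz matrices. arXiv:2106.05098.

\bibitem{CLM} Crosby, J., Le Saux, N. and Mijatovi\'c, A. (2010). Approximating
L\'evy processes with a view to option pricing. \emph{Int. J. Theor. Appl.
Finance} \textbf{13} 63--91.

\bibitem{Gonchar} Gonchar, A. A. (1978). On the speed of rational approximation
of some analytic functions. \emph{Math. USSR Sb.} \textbf{34} 131--145.

\bibitem{HK} Hackmann, D. and Kuznetsov, A. (2016). Approximating L\'evy
processes with completely monotone jumps. \emph{Ann. Appl. Probab.} \textbf{26}
328--359.

\bibitem{JP} Jeannin, M. and Pistorius, M. (2010). A transform approach to
compute prices and Greeks of barrier options driven by a class of L\'evy
processes. \emph{Quant. Finance} \textbf{10} 629--644.

\bibitem{Kwasnicki} Kwa\'snicki, M. (2018). Fluctuation theory for L\'evy
processes with completely monotone jumps. arXiv:1811.06617.

\bibitem{Newman} Newman, D. J. (1964). Rational approximation to $|x|$.
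\emph{Michigan Math. J.} \textbf{11} 11--14.

\bibitem{Petrov} Petrov, V. V. (1975). \emph{Sums of Independent Random
Variables}. Springer, Berlin.

\bibitem{Rogers} Rogers, L. C. G. (1983). Wiener--Hopf factorization of
diffusions and L\'evy processes. \emph{Proc. London Math. Soc.} \textbf{47}
177--191.

\bibitem{Stahl} Stahl, H. (2003). Best uniform rational approximation of
$x^\alpha$ on $[0,1]$. \emph{Acta Math.} \textbf{190} 241--306.

\bibitem{Szego} Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th ed.
Amer. Math. Soc., Providence, RI.

\bibitem{VAVZ} Vatamidou, E., Adan, I. J. B. F., Vlasiou, M. and Zwart, B.
(2014). On the accuracy of phase-type approximations of heavy-tailed risk models.
\emph{Scand. Actuar. J.} \textbf{2014} 510--534.

\end{thebibliography}
\end{document}
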